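\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ee}[Tm]{Example}
\def\BC{{\mathbb C}}
\def\BD{{\mathbb D}}
\def\BT{{\mathbb T}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\om{\omega}
\def\Th{\Theta}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}

\title{Weyl matrix functions and inverse problems for discrete
self-adjoint Dirac systems without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
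\begin{document}
\maketitle

\begin{abstract}
Discrete Dirac systems with Hermitian $j$-unitary potentials are studied
without assuming that the potential is positive definite. Every
rectangular matrix function meromorphic in the lower halfplane is shown
to be the unique Weyl function of such a system. The first $N+1$ values
of a normalized potential are recovered from the Weyl function as soon as
certain sums at one point grow faster than $n^N$, and this rate is
optimal. The Weyl functions of eventually positive potentials are
described; the scalar and matrix cases differ.
\end{abstract}

{\bf MSC2020: 39A12, 34B20, 47B35, 47B50}

{\it Keywords: discrete Dirac system, indefinite potential, Weyl
function, inverse problem, Borg--Marchenko theorem, $j$-unitary
polynomial}

\section{Introduction}

The continuous self-adjoint Dirac system
\begin{equation}
\frac{dY}{dx}=i\big(\zeta j+jV(x)\big)Y,\quad
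j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},\quad
V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix},
\end{equation}
where $m_1,m_2\ge1$, is gauge equivalent to a canonical system with a
Hermitian and $j$-unitary Hamiltonian. This led Fritzsche, Kirstein,
Roitberg and Sakhnovich \cite{FKRS08} to the discrete system
\begin{equation}\label{sys}
W_{k+1}(\lambda)=\Big(I_m-\frac i\lambda jC_k\Big)W_k(\lambda)
\quad(k\ge0),\qquad W_0=I_m,
\end{equation}
where $m=m_1+m_2$ and the potential $\{C_k\}$ satisfies
\begin{equation}\label{C}
C_k=C_k^*,\qquad C_kjC_k=j.
\end{equation}

The main theorems of \cite[Sections 5, 6]{FKRS08} require in addition that
$m_1=m_2$ and $C_k>0$. They describe the Weyl functions in terms of
positive definite block Toeplitz matrices and recover $C_0,\dots,C_N$ from
$N+1$ Taylor coefficients at $\lambda=-i$. The case $m_1\ne m_2$ is
treated in \cite{FKRS14}, and further developments are in
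\cite{RS,Sa19,Sa22}. All these papers assume $C_k>0$. The corresponding
local uniqueness theorems for block CMV operators are in \cite{CGZ}.

Indefinite Toeplitz matrices and the Schur algorithm with finitely many
negative squares also have a long history (see \cite{AADL,DGK,KL,Sa00}). In
particular, Derevyagin and Simanek \cite{DS} proved a Verblunsky type
theorem for the scalar Szeg\H o recurrence with finitely many coefficients
outside the closed disk. A uniqueness theorem for generalized Jacobi
matrices in Krein spaces is given in \cite{De}.

In this paper we remove the condition $C_k>0$, for all $m_1$ and $m_2$. The
problem on the interval is algebraic and is solved in Section \ref{Int}. In
Section \ref{Semi} we pass to the semiaxis and allow infinitely many $C_k$
that are not positive. Under a normalization of the trace, the matrices
$C_0,\dots,C_N$ are recovered from the Weyl function whenever the partial
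sums of the Weyl series at $\lambda=-i$ are not $O(n^N)$, apart from the
solutions that vanish after one step (Theorem \ref{BM}). For $C_k>0$ these
sums grow at least like $2^n$. The recovery works for almost every positive
multiple of every meromorphic matrix function (Theorem \ref{Gen}).

In Section \ref{Ev} we describe the Weyl functions of the potentials that
are positive for large $k$. Singular Toeplitz type matrices are an
obstruction for $m=2$, but for $m\ge3$ any finite number of them is
allowed.

In Section \ref{All} nothing is assumed beyond \eqref{C}. We prove that
\emph{every} meromorphic matrix function in the lower halfplane $\BC_-$ is
the unique Weyl function of some system (Theorem \ref{Onto}). The same
construction shows that the rate $n^N$ is optimal for each $N$, even among
the systems that are in the limit point case throughout $\BC_-$ (Theorem
\ref{Sharp}).

\section{Preliminaries}

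Put $[u,v]=v^*ju$. For vectors and subspaces, the terms positive, negative,
neutral, nondegenerate and $j$-orthogonal refer to this form. Relations
\eqref{C} say exactly that
\[
P_k=\tfrac12(I_m+jC_k),\qquad Q_k=\tfrac12(I_m-jC_k)
\]
are complementary $j$-orthogonal projections. Since
$C_k=P_k^*jP_k-Q_k^*jQ_k$, we have $C_k>0$ if and only if $\ran P_k$ is a
positive subspace of dimension $m_1$. In particular, $C_k>0$ implies
\begin{equation}\label{tr}
\tr(jC_k)=m_1-m_2,\quad\text{that is,}\quad\rank P_k=m_1.
\end{equation}
We assume \eqref{tr} only where this is stated.

We map $\BC_-$ onto the unit disk $\BD$, with boundary $\BT$, and write
\[
z=\frac{\lambda+i}{\lambda-i},\qquad s=|z|,\qquad
\om=\om(s)=\frac2{1+s^2}.
\]
Thus $1<\om\le2$ in $\BD$, and $s\om$ increases from $0$ to $1$. All
functions are regarded as functions of $z$, and $O(z^n)$ refers to $z\to0$.
The polynomials
\begin{align*}
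U_n&=(P_{n-1}+zQ_{n-1})\cdots(P_0+zQ_0),\\
\Th_n&=(zP_0+Q_0)\cdots(zP_{n-1}+Q_{n-1})
\end{align*}
are $j$-unitary on $\BT$. They satisfy $U_n\Th_n=z^nI_m$ and
$W_n=(1-i/\lambda)^nU_n$. Denote by $\|\cdot\|_\infty$ the supremum norm on
$\BT$. Evaluating $\Th_k^{-1}\Th_{k+1}$ at $z=-1$ gives the second of the
relations
\begin{equation}\label{norms}
\|U_k\|_\infty=\|\Th_k\|_\infty,\qquad
\|C_k^{-1}\|=\|C_k\|\le\|\Th_k\|_\infty\|\Th_{k+1}\|_\infty.
\end{equation}

We keep the weight $q(\lambda)=|\lambda|^2/(|\lambda|^2+1)$ of
\cite{FKRS08} and, as is usual for indefinite problems, measure solutions
by $|C_k|=(C_k^2)^{1/2}$. For $v\in\BC^m$ put
\[
E_n(z,v)=\sum_{k=0}^nq^kv^*W_k^*|C_k|W_kv
=\sum_{k=0}^n\om^kv^*U_k^*|C_k|U_kv,\qquad E=\lim_{n\to\infty}E_n.
\]

Let $\vp$ be a meromorphic $m_1\times m_2$ matrix function in $\BD$. By the
Smith normal form for holomorphic matrices \cite{He}, there is a
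holomorphic and everywhere invertible $m\times m$ matrix function
$[\wt F\ \ F]$ such that $F=\col[F_1,F_2]$ and $\vp=F_1F_2^{-1}$. Let $G$
consist of the first $m_1$ rows of its inverse. Then
\[
G\wt F=I_{m_1},\qquad\ker G(z)=\ran F(z)\quad(z\in\BD).
\]
For holomorphic $\vp$ one may take $F=\col[\vp,I_{m_2}]$ and
$G=[I_{m_1}\ \ {-\vp}]$. The matrices $F$ and $G$ are unique up to
invertible holomorphic factors.

\begin{Dn}\label{W}
A meromorphic function $\vp$ is a \emph{Weyl function} of system
\eqref{sys}, \eqref{C} on the semiaxis if $E(z,F(z)h)$ is locally bounded
in $\BD$ for every $h\in\BC^{m_2}$.
\end{Dn}

In \cite{FKRS08,FKRS14} only the convergence of the series is required.
For $C_k>0$ this makes no difference. We recall the argument from those
papers.

\begin{Pn}\label{Pos}
Let $C_k>0$ for all $k$. Then there is a holomorphic contractive Weyl
function $\psi$, and $E(z,v)<\infty$ only for
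$v\in\ran\col[\psi(z),I_{m_2}]$. Moreover, $E_n(0,v)\ge2^n[P_0v,P_0v]$.
\end{Pn}

\begin{proof}
Induction on $n$ gives
\begin{equation}\label{sum}
(\om-1)E_{n-1}(z,v)=\om^n[U_nv,U_nv]-[v,v].
\end{equation}
Hence, for $z\ne0$, the range of $U_n^{-1}\col[0,I_{m_2}]$ is negative. It
is therefore the range of $\col[\psi_n,I_{m_2}]$, where $\psi_n$ is
contractive and extends holomorphically to $\BD$. By \eqref{sum},
$(\om-1)E_{n-1}(z,\col[\psi_nh,h])\le\|h\|^2$, and Montel's theorem yields
$\psi$. If $[v,v]>0$, then $C_k\ge j$ and \eqref{sum} show that every term
of $E(z,v)$ is at least $[v,v]$. So the vectors with $E(z,v)<\infty$ form a
subspace of dimension $m_2$. Finally, the vectors $v_k=U_k(0)v$ satisfy
$v_k^*C_kv_k\ge[v_{k+1},v_{k+1}]\ge[v_k,v_k]$.
\end{proof}

\section{Auxiliary propositions}

Let $H$ be the Hardy space $H^2(\BC^m)$ with the form
$[x,y]=\sum y_k^*jx_k$, where $x_k$ and $y_k$ are Taylor coefficients. A
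subspace $L\subset H$ is called a \emph{lattice of order $n$} if
$zL\subset L$ and $z^nH\subset L$. Its $j$-orthogonal complement $\cK$
consists of polynomials of degree less than $n$. If $L$ is nondegenerate,
$\cP$ denotes the projection onto $\cK$ along $L$.

The next two propositions are polynomial cases of the Beurling--Lax theorem
of Ball and Helton \cite{BH} and of the factorization theory in \cite{AG}.
We include proofs because we need estimates.

\begin{Pn}\label{BL}
A lattice $L$ of order $n$ is nondegenerate if and only if $L=\Th H$, where
$\Th$ is a matrix polynomial, $j$-unitary on $\BT$, with $\Th(1)=I_m$. In
this case
\begin{equation}\label{Th}
\Th v=v-(1-z)\,\cP\big((1+z+\dots+z^{n-1})v\big)\quad(v\in\BC^m),
\end{equation}
\begin{equation}\label{est}
\|\Th\|_\infty\le1+2n\|\cP\|,\qquad\|\cP\|\le1+\|\Th\|_\infty^2.
\end{equation}
\end{Pn}

\begin{proof}
Let $L$ be nondegenerate. The complement $\BC^m+z\cK$ of $zL$ is then
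nondegenerate too. Hence $L$ is the $j$-orthogonal sum of $zL$ and an
$m$-dimensional nondegenerate space of polynomials. Let the columns of $X$
form a basis of this space. They are $j$-orthogonal to the columns of
$z^kX$ for $k\ge1$, so $X^*jX$ is constant and invertible on $\BT$. Thus
$\Th=XX(1)^{-1}$ is $j$-unitary, and $L=\Th H+z^kL$ for every $k$. The
polynomial $\det\Th$ is unimodular on $\BT$ and so is a power of $z$.
Therefore $z^kH\subset\Th H$ for large $k$, and $L=\Th H$.

Conversely, let $L=\Th H$, and let $\pi_+$ be the Riesz projection. Then
$\Th\pi_+\Th^{-1}$ is a $j$-orthogonal projection of $H$ onto $L$. This
gives nondegeneracy and the second estimate. Put $x=(v-\Th v)/(1-z)$. Since
$\Th^{-1}$ is a polynomial in $1/z$, the function $\Th^{-1}x$ contains only
negative powers of $z$, and so $x\in\cK$. Since $z^n\Th^{-1}$ is a
polynomial,
\[
(1+\dots+z^{n-1})v-x=\Th\,\frac{v-z^n\Th^{-1}v}{1-z}\in L.
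\]
This proves \eqref{Th}, and the first estimate follows.
\end{proof}

\begin{Pn}\label{Chain}
Let $L=\Th H$ and $L'=\Th'H$ be as above, with $zL\subset L'\subset L$.
Then $\Th'=\Th(zP+Q)$, where $P$ and $Q$ are complementary $j$-orthogonal
projections and $\rank P=\dim L/L'$. The complement of $L'$ is the
$j$-orthogonal sum of $\cK$ and $\Th\ran P$.
\end{Pn}

\begin{proof}
For $B=\Th^{-1}\Th'$ we have $zH\subset BH\subset H$. Hence $B$ and
$zB^{-1}=zjB(1/\bar z)^*j$ are polynomials, and $B=zP+Q$ with $P+Q=I_m$. By
$j$-unitarity, $Q^*jP=0$. So $jP=P^*jP$ is Hermitian and $P^2=P$. The other
claims follow from $BH=\{x\in H:Px(0)=0\}$.
\end{proof}

\begin{Pn}\label{Scale}
For a lattice $L$ of codimension $d$ there is a set $\Lambda$ of at most
$d$ real numbers with the following property. If $t$ is real and
$\delta=\mathrm{dist}(\tanh2t,\Lambda)>0$, then $e^{tj}L$ is nondegenerate
and its projection satisfies $\|\cP\|\le2/\delta$.
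\end{Pn}

\begin{proof}
Let $X$ be a Hilbert space isometry of $\BC^d$ onto $\cK$, and let
$\Lambda$ be the spectrum of $X^*jX$. The complement of $e^{tj}L$ is
$\ran e^{-tj}X$, with the Gram matrix
$\Gamma=(X^*jX-\tanh 2t\,I_d)\cosh2t$. It remains to note that
$\cP=e^{-tj}X\Gamma^{-1}X^*e^{-tj}j$.
\end{proof}

A finite sequence of matrices satisfying \eqref{C} will be called a
\emph{word}. The notations $U_k$, $\Th_k$ and $E$ apply to words as well;
the sum $E$ then has one term for each letter.

The next proposition fails for $m=2$, where factors of higher degree are
needed \cite{AADL}. A related theorem on rational loops, in which the poles
of the generators may vary, is proved in \cite{WGW}. Here the poles are
fixed.

\begin{Pn}\label{Fact}
Let $m\ge3$, and let $\Th$ be a matrix polynomial, $j$-unitary on $\BT$,
with $\Th(1)=I_m$. Then $z^l\Th=\Th_n$ for some $l\ge0$ and some word of
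length $n$.
\end{Pn}

\begin{proof}
Let $\Gamma$ be the group generated by the constant $j$-unitary matrices
and the factors $zP+Q$. Conjugation by constants preserves the set of these
factors, and $(zP+Q)^{-1}=z^{-1}(P+zQ)$. So it suffices to show that
$\Th\in\Gamma$.

Consider a vector polynomial $y=y_0+\dots+y_nz^n$ with $n\ge1$,
$y_0,y_n\ne0$ and $y^*jy=\pm1$ on $\BT$. Then $[y_0,y_n]=0$. We claim that
$n$ can be lowered by an element of $\Gamma$. Suppose that some
nondegenerate subspace $X$ contains $y_0$ and is $j$-orthogonal to $y_n$.
If $P$ projects onto $X$, then $z^{-1}(zP+Q)y$ is a polynomial of degree
less than $n$. Such an $X$ exists in the following cases. If $y_0$ is not
neutral, take its span. If $y_n$ is not neutral, take its complement. If
both are neutral and they are independent, take the span of $y_0$ and a
vector $u$ with $[u,y_0]=1$, $[u,y_n]=0$.

It remains to treat proportional neutral $y_0$ and $y_n$. Since
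$y^*jy\ne0$, some $y_k$ is independent of $y_0$. As $m\ge3$, there is
$u\notin\mathrm{span}\{y_0,y_k\}$ with $[u,y_0]\ne0$. Let $Q$ project onto
the nondegenerate plane $\mathrm{span}\{y_0,u\}$, and put $P=I_m-Q$. Then
$Py\ne0$; let $Py_lz^l$ be its lowest term. The polynomial $(zP+Q)^{-l}y$
has degree $n$ and independent extreme coefficients $y_0+Py_l$ and $y_n$.
One of the previous cases applies, and the claim follows.

Thus an element of $\Gamma$ makes any chosen column of $\Th$ constant, and
then equal to the corresponding basis vector. By $j$-unitarity the
resulting Laurent polynomial is block diagonal, and we continue with the
block of size $m-1$. At size three we choose the column so that the
remaining part of $j$ is definite. After that there are no nonzero neutral
vectors, and the reduction continues to the end.
\end{proof}

\section{Weyl functions, direct and inverse problem on the interval}
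\label{Int}

\begin{Dn}
A meromorphic function $\vp$ is a Weyl function on the interval
$0\le k\le N$ if $U_{N+1}F=O(z^{N+1})$.
\end{Dn}

Equivalently, $F=\Th_{N+1}X$ with $X$ holomorphic at $z=0$. These are the
M\"obius transformations used in the recovery theorem of
\cite[Section 5]{FKRS08}.

Write $G=\sum G_kz^k$, put $G_k=0$ for $k<0$, and introduce
\[
\cG_n=\{G_{k-l}\}_{k,l=0}^{n-1},\quad S_n=\cG_nj\cG_n^*,\quad
\Pi_n=\col[G_0+\dots+G_k]_{k=0}^{n-1},
\]
where $j$ acts on each block. The lattice
\[
L_n=\{x\in H:Gx=O(z^n)\}
\]
has codimension $nm_1$. Identifying polynomials with their columns of
coefficients, we see that its complement is $\cK_n=\ran j\cG_n^*$, with the
Gram matrix $S_n$. Hence $L_n$ is nondegenerate exactly when
$\det S_n\ne0$, and then
\begin{equation}\label{P}
\cP_n=j\cG_n^*S_n^{-1}\cG_n.
\end{equation}
If $m_1=m_2=p$, one may take $G=[I_p\ \ i\vp_K]K$, where $\vp_K$ is the Weyl
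function in the Herglotz normalization of \cite{FKRS08} (assumed
holomorphic) and $K$ is the unitary matrix used there. Then $S_n$ is the
block Toeplitz matrix of that paper.

\begin{Tm}\label{TInt}
Consider systems on $0\le k\le N$ satisfying \eqref{C} and \eqref{tr}.

{\rm(a)} A system has Weyl functions if and only if
$\rank(P_N\cdots P_0)=m_1$.

{\rm(b)} A function $\vp$ is a Weyl function of some system if and only if
$S_1,\dots,S_{N+1}$ are invertible. This system is unique and is given by
\begin{equation}\label{rec}
C_k=2\big(\Pi_{k+1}^*S_{k+1}^{-1}\Pi_{k+1}-\Pi_k^*S_k^{-1}\Pi_k\big)-j,
\end{equation}
where $\Pi_0^*S_0^{-1}\Pi_0:=0$. Moreover, $C_k>0$ if and only if $S_{k+1}$
has as many negative eigenvalues as $S_k$.
\end{Tm}

For $C_k>0$, formula \eqref{rec} is the procedure of \cite{FKRS08,FKRS14}.
A condition similar to the one in (a) appears for skew-self-adjoint systems
in \cite{Sa06}.

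\begin{proof}
Put $n=N+1$. By \eqref{tr}, the lattice
$\Th_kH=\{x\in H:U_kx=O(z^k)\}$ has codimension $km_1$.

Let $\vp$ be a Weyl function. Since $zU_k=(zP_k+Q_k)U_{k+1}$, we have
$U_kF=O(z^k)$ for all $k\le n$. Every $x\in L_k$ has the form $Fh+O(z^k)$
with a polynomial $h$. So $L_k\subset\Th_kH$, and equality of codimensions
gives $L_k=\Th_kH$. Hence $\det S_k\ne0$. Differentiating \eqref{Th} at
$z=1$ and using \eqref{P}, we obtain
$P_0+\dots+P_{k-1}=j\Pi_k^*S_k^{-1}\Pi_k$, which gives \eqref{rec}. Testing
$L_n=\Th_nH$ on the functions $z^{n-1}v$ gives $\ker U_n(0)=\ker G(0)$, so
$\rank U_n(0)=m_1$.

If $S_1,\dots,S_n$ are invertible, Propositions \ref{BL} and \ref{Chain}
produce a system satisfying \eqref{tr} with $\Th_kH=L_k$. Then
$U_nF=O(z^n)$. The claim on negative eigenvalues also follows from
Proposition \ref{Chain}.

Finally, let $\rank U_n(0)=m_1$, and let $\wh G$ consist of $m_1$ rows of
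$U_n$ that are independent at $z=0$. Then
\begin{equation}\label{Ghat}
\Th_kH=\{x\in H:\wh Gx=O(z^k)\}\qquad(k\le n),
\end{equation}
since the left side is contained in the right side and the codimensions
agree. Choose an $m\times m_2$ polynomial $F$ with $\rank F(0)=m_2$ and
$\wh GF=O(z^n)$. Adding a multiple of $z^nI_{m_2}$ to $F_2$, we may assume
that $\det F_2\not\equiv0$. Then $F_1F_2^{-1}$ is a Weyl function.
\end{proof}

\section{Inverse problem on the semiaxis}\label{Semi}

\begin{Dn}
A system \eqref{sys}, \eqref{C} on the semiaxis belongs to the class
$\cD_N$ if \eqref{tr} holds for $k\le N$ and
\begin{equation}\label{gr}
\limsup_{n\to\infty}n^{-N}E_n(0,v)=\infty\quad\text{whenever }P_0v\ne0.
\end{equation}
We put $\cD_\infty=\bigcap_N\cD_N$.
\end{Dn}

The terms of $E_n(0,v)$ are $2^k\|\,|C_k|^{1/2}P_{k-1}\cdots P_0v\|^2$, so
\eqref{gr} is an explicit condition on the potential. By Proposition
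\ref{Pos}, all positive systems belong to $\cD_\infty$. Some normalization
like \eqref{tr} is necessary, because inserting the matrix $j$ into a
potential does not change its Weyl functions.

\begin{Tm}\label{BM}
Let $\vp$ be a Weyl function on the semiaxis of a system in $\cD_N$. Then
$\vp$ is also its Weyl function on $0\le k\le N$. Thus $S_1,\dots,S_{N+1}$
are invertible and $C_0,\dots,C_N$ are given by \eqref{rec}. A system in
$\cD_\infty$ has at most one Weyl function and is uniquely recovered from
it.
\end{Tm}

\begin{proof}
By \eqref{gr}, $\ker U_{N+1}(0)=\ker P_0$. So \eqref{Ghat} holds with
$n=N+1$, and we must prove that $\wh GF=O(z^{N+1})$.

Otherwise $\wh GFh$ vanishes to an exact order $l\le N$ for some
$h\in\BC^{m_2}$. As $\wh G(0)$ is surjective, there is $v\in\BC^m$ such
that
\[
\wh G\,(Fh-z^lv)=O(z^{l+1}),\qquad\wh G(0)v\ne0.
\]
In particular, $P_0v\ne0$. By \eqref{Ghat},
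$U_{l+1}(Fh-z^lv)=O(z^{l+1})$, and therefore
\[
U_kFh=z^lU_k(0)v+O(z^{l+1})\qquad\text{for all }k>l.
\]
Parseval's equality on the circle $|z|=s$ now gives, for every $n>l$,
\[
\max_{|z|=s}E_n(z,F(z)h)\ge s^{2l}(1+s^2)^{-n}\big(E_n(0,v)-E_l(0,v)\big).
\]
Take $s^2=1/n$. The left side stays bounded, so $E_n(0,v)=O(n^l)$. This
contradicts \eqref{gr}.

If a system in $\cD_\infty$ has two Weyl functions, they define the same
lattices $L_n=\Th_nH$. The matrix $G$ of one then annihilates the matrix
$F$ of the other to infinite order at $z=0$, and the two functions
coincide.
\end{proof}

Theorems \ref{TInt} and \ref{BM} give a local Borg--Marchenko theorem.

\begin{Cy}\label{CBM}
Let two systems in $\cD_N$ have Weyl functions $\vp$ and $\wt\vp$ that are
holomorphic at $z=0$. Then $\vp-\wt\vp=O(z^{N+1})$ if and only if
$C_k=\wt C_k$ for $0\le k\le N$.
\end{Cy}

The existence of a Weyl function is a hypothesis in Theorem \ref{BM}. The
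next theorem shows that its scope is nevertheless much wider than the
positive case.

\begin{Tm}\label{Gen}
Let $\vp$ be a meromorphic $m_1\times m_2$ matrix function in $\BD$.

{\rm(a)} It is the Weyl function of a system in $\cD_\infty$ with
$\|U_n\|_\infty\le e^{o(n)}$ if and only if all $S_n$ are invertible and
$\|S_n^{-1}\|\le e^{o(n)}$. In this case $E(z,v)=\infty$ whenever
$G(z)v\ne0$.

{\rm(b)} These conditions hold for $c\vp$ for all $c>0$ outside a set of
Hausdorff dimension zero.
\end{Tm}

\begin{proof}
The Taylor coefficients of $G$ and $\wt F$ grow subexponentially, so
$\cG_n$ and a right inverse of it have norms at most $e^{o(n)}$. By
\eqref{norms}, \eqref{est} and \eqref{P}, the bounds on $S_n^{-1}$, $\cP_n$
and $U_n$ are thus equivalent for the system \eqref{rec}. In view of
Theorem \ref{BM}, this proves necessity.

Conversely, let these bounds hold. Then $\|C_n^{\pm1}\|\le e^{o(n)}$. The
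functions $z^{-n}U_nF$ and $z^{-n}G\Th_n$ are holomorphic. By the maximum
principle on circles close to $\BT$, they are bounded by $e^{o(n)}$ on each
compact set. As $s^2\om<1$, the first bound shows that $\vp$ is a Weyl
function. Since $G=(z^{-n}G\Th_n)U_n$, the second gives
$E_n(z,v)\ge\om^ne^{-o(n)}\|G(z)v\|^2$. As $\ker G(0)=\ker P_0$, part (a)
follows.

The lattices of $e^{2t}\vp$ are $e^{tj}L_n$. Let $\Lambda_n$ be the set
given by Proposition \ref{Scale} for $L_n$; it has at most $nm_1$ points.
The conditions in (a) can fail only if $\tanh2t\in\bigcup\Lambda_n$, or if
for some rational $\ve>0$ we have
$\mathrm{dist}(\tanh2t,\Lambda_n)<e^{-\ve n}$ infinitely often. Since
$\sum ne^{-\alpha\ve n}<\infty$ for every $\alpha>0$, such $t$ form a set
of dimension zero.
\end{proof}

\section{Weyl functions: the case of eventually positive potentials}
\label{Ev}

A system \eqref{sys}, \eqref{C} is \emph{eventually positive} if $C_k>0$
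for all large $k$. A meromorphic $\vp$ is a \emph{generalized Schur
function} if $b\vp$ is holomorphic and contractive in $\BD$ for some finite
scalar Blaschke product $b$.

\begin{Tm}\label{TEv}
An eventually positive system has exactly one Weyl function. For $m\ge3$
the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\vp$ is the Weyl function of an eventually positive system.
\item[\rm(ii)] $\vp$ is a generalized Schur function, and there is no
vector polynomial $x\ne0$ with $Gx=0$ in $\BD$ and $x^*jx=0$ on $\BT$.
\item[\rm(iii)] For all large $n$ the matrices $S_n$ are invertible and
have the same number of negative eigenvalues.
\end{itemize}
For $m=2$, statement {\rm(i)} holds if and only if {\rm(ii)} holds and
\emph{all} $S_n$ are invertible.
\end{Tm}

\begin{proof}
Step 1. Let $C_k>0$ for $k\ge n$, and let $\psi$ be the Weyl function of
this positive tail. Partition $\Th=\Th_n$ into blocks and put
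\begin{equation}\label{LFT}
\vp=(\Th_{11}\psi+\Th_{12})(\Th_{21}\psi+\Th_{22})^{-1}.
\end{equation}
On $\BT$ we have $\Th_{22}\Th_{22}^*=I_{m_2}+\Th_{21}\Th_{21}^*$, so
$\|\Th_{22}^{-1}\Th_{21}\|<1$. Hence the inverse in \eqref{LFT} exists and
is bounded near $\BT$. By $j$-unitarity, the boundary values of $\vp$ are
contractive. Thus $\vp$ is a generalized Schur function. We have
$U_nF=\col[\psi,I_{m_2}]X$ with a holomorphic $X$. Proposition \ref{Pos}
now shows that $\vp$ is a Weyl function and that there is no other.

Suppose that there is a polynomial $x$ as in (ii). Then $y=U_nx$ is a
neutral element of the nonpositive subspace
$\mathcal M=\col[\psi,I_{m_2}]H^2(\BC^{m_2})$, and so it is $j$-orthogonal
to $\mathcal M$. The lattices $\mathcal M+z^kH$ of $\psi$ are then
degenerate for $k>\deg y$, contrary to Theorem \ref{BM}. So (i) implies
(ii) for every $m$.

Step 2. Assume (ii). The subspace $\mathcal M=\bigcap L_n$ consists of
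functions $x=\col[\vp x_2,x_2]$, so $x^*jx\le0$ almost everywhere on $\BT$.
It contains $\col[b\vp h,bh]$ for all $h\in H^2(\BC^{m_2})$. A negative
subspace of $\cK_n$ of dimension greater than $m_2\deg b$ would contain
some $y\ne0$ with lower block divisible by $b$. Taking $x\in\mathcal M$
with the same lower block, we would get
\[
0\le[y-x,y-x]=[y,y]+[x,x]<0.
\]
So the number of negative eigenvalues of $S_n$ is bounded. As
$\cK_n\subset\cK_{n+1}$, it is constant for $n\ge n_0$, say.

Let $n\ge n_0$ and $x\in\cK_n\cap L_n$, and let $\mathcal N$ be a maximal
negative subspace of $\cK_n$. Suppose that $[x,y]\ne0$ for some
$y\in\cK_l$, $l>n$. We may take $y$ to be $j$-orthogonal to $\mathcal N$.
Since $x$ is neutral, the span of $x$ and $y$ contains a negative vector,
and this vector is $j$-orthogonal to $\mathcal N$. This contradicts the
choice of $n_0$. Hence $x\in\mathcal M$. Now $[x,x]=0$ forces $x^*jx=0$ on
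$\BT$, and so $x=0$. Thus (ii) implies (iii) for every $m$.

Step 3. Let (iii) hold for $n\ge n_0$, and write $L_{n_0}=\Th H$. By
Proposition \ref{Chain}, the lattices $L_n$, $n\ge n_0$, define a positive
system with $L_{n_0+k}=\Th\Th_kH$. Let $\psi$ be its Weyl function. By
Theorem \ref{BM}, the columns of $\Th\col[\psi,I_{m_2}]$ lie in every
$L_n$, so \eqref{LFT} holds. If $m\ge3$, Proposition \ref{Fact} gives a
word with the polynomial $z^l\Th$. If all $S_n$ are invertible, Theorem
\ref{TInt} gives a word with the polynomial $\Th$. Placing this word before
the positive system, we obtain (i) by Step 1.

Step 4. Let $m=2$ and assume (i). Deleting a matrix $C_k=\pm j$ or a pair
$C_{k+1}=-C_k$ divides the later $\Th_n$ by $1$ or $z$, and so preserves
\eqref{LFT}. Each deletion removes a matrix that is not positive definite.
After finitely many deletions, all $P_k$ have rank one and
$P_{k+1}P_k\ne0$. Then $U_n(0)v\ne0$ for all $n$ whenever $P_0v\ne0$. By
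Proposition \ref{Pos} the new system lies in $\cD_\infty$, and by Theorem
\ref{BM} all $S_n$ are invertible.
\end{proof}

\begin{Ee}
The function $\vp=(1-3z)^{-1}$ satisfies $|\vp|\le1/2$ on $\BT$, so (ii)
holds, but $S_1=0$. It is not the Weyl function of an eventually positive
system with $m=2$. The functions $[\vp\ \ 0]$ and $\vp I_2$ are Weyl
functions of such systems with $m=3$ and $m=4$.
\end{Ee}

\section{Weyl functions on the semiaxis: general case}\label{All}

Fix a meromorphic $\vp$, together with $F$ and $G$. We first construct a
word that separates $\ran F$ from the other vectors, although it makes all
vectors small. We then amplify the other vectors by a periodic word. For a
constant $m_2\times m_1$ matrix $\Xi$ put
\[
Z=F\Xi G,\qquad\text{so that}\quad Z^2=0,\quad ZF=0.
\]

\begin{Pn}\label{Sep}
Let $0<r<1$. For all large $d$ there is a word of length $2d$ such that
$\|C_k\|,\|U_k\|_\infty\le r^{-3d}$ and, uniformly in $|z|\le r$ as
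$d\to\infty$,
\begin{equation}\label{sep}
U_{2d}=r^{d/2}\big(Z+o(1)\big),\qquad U_{2d}F=O(r^d).
\end{equation}
If $m_1=m_2$ and $\Xi=I_{m_1}$, the word satisfies \eqref{tr}.
\end{Pn}

\begin{proof}
Step 1. Put $\tau=r^{d/2}$, $Z_t=e^{tj}Ze^{-tj}$ and
\[
L(t)=\{x\in H:(z^dI_m+\tau Z_t)x=O(z^{2d})\}=e^{tj}L(0).
\]
We have $(z^dI_m+\tau Z_t)(z^dI_m-\tau Z_t)=z^{2d}I_m$. So $L(t)$ consists
of the functions divisible near $z=0$ by $z^dI_m-\tau Z_t$. The determinant
of this matrix is $z^{md}$, so $L(t)$ has codimension $md$.

Apply Proposition \ref{Scale} to the lattices $L(0)+z^kH$, $1\le k\le2d$.
The resulting sets have at most $2md^2$ points altogether. Hence there is
$t\in[0,r^d]$ such that all $L^k:=L(t)+z^kH$ are nondegenerate, with
projections of norm $O(d^2r^{-d})$. Fix this $t$. Since $L^0=H$ and
$zL^k\subset L^{k+1}\subset L^k$, Proposition \ref{Chain} gives a word with
$\Th_kH=L^k$. The bounds on $C_k$ and $U_k$ follow from \eqref{norms} and
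\eqref{est}.

Let $m_1=m_2=p$ and $\Xi=I_p$. Multiplication by $z$ maps $L^k/L^{k+1}$
onto the next quotient, so $\rank P_k$ does not increase. The first rank is
$m-\rank Z(0)=p$, and the sum of the $2d$ ranks is $2dp$. So all of them
equal $p$.

Step 2. For $x\in L(t)$ and $k<d$, the coefficient $x_k$ equals the
coefficient of $z^{d+k}$ in $-\tau Z_tx$. The Taylor coefficients of $Z$
grow subexponentially, so
\[
\|x_0+\dots+x_{d-1}z^{d-1}\|\le\ve\|x\|,\qquad\ve=\tau e^{o(d)}.
\]
Let $\pi$ be the Hilbert space projection onto the $j$-orthogonal
complement of $L(t)$, and $\pi_0$ the one onto the polynomials of degree
less than $d$. Since $L(t)$ and $z^dH$ have the same finite codimension,
the last estimate gives $\|\pi-\pi_0\|\le\ve$. Therefore
\[
\cP=(\pi j\pi+I-\pi)^{-1}\pi j=\pi_0+O(\ve).
\]
By \eqref{Th},
$\|U_{2d}-z^dI_m\|_\infty=\|\Th_{2d}-z^dI_m\|_\infty\le\tau e^{o(d)}$.

As $\Th_{2d}H=L(t)$, the function $B=z^{-2d}U_{2d}(z^dI_m-\tau Z_t)$ is
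holomorphic in $\BD$. Moreover,
\[
B-I_m=z^{-2d}(U_{2d}-z^dI_m-\tau Z_t)(z^dI_m-\tau Z_t).
\]
On a fixed circle $|z|=s$ with $r^{1/4}<s<1$, the right side is at most
$s^{-2d}\tau e^{o(d)}$ in norm, which tends to zero. So $B\to I_m$
uniformly in $|z|\le r$. Now \eqref{sep} follows from
$U_{2d}=B(z^dI_m+\tau Z_t)$, $Z_t-Z=O(r^d)$ and $ZF=0$.
\end{proof}

The \emph{double} of a word $C_0,\dots,C_{n-1}$ is the word
$C_0,\dots,C_{n-1},-C_{n-1},\dots,-C_0$. For it $U_{n+k}=z^kU_{n-k}$, so
$U_{2n}=z^nI_m$. The term of $E(z,v)$ with index $n+k$ is at most
\begin{equation}\label{mir}
\om^{n-k}\|C_{n-k-1}\|\,\|U_{n-k}v\|^2.
\end{equation}
We call a word of length $2n$ \emph{closed} if $U_{2n}=z^nI_m$. Placed
before another word, it multiplies the sums of that word by $(s\om)^{2n}$.

\begin{Pn}\label{Amp}
Let $0<\ve<r<1$. There is a closed word such that, for $|z|\le r$,
\begin{align}
E(z,Fh)&\le\frac{3\|Fh\|^2}{1-(s\om)^2}+\ve\|h\|^2
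&&\text{for all }h\in\BC^{m_2},\label{up}\\
E(z,v)&\ge\|v\|^2/\ve
&&\text{if }|z|\ge\ve,\ \|G(z)v\|\ge\ve\|v\|.\label{low}
\end{align}
If $m_1=m_2$, the word can be chosen to satisfy \eqref{tr}.
\end{Pn}

\begin{proof}
Step 1. Fix $\rho\in[\ve,r]$, and choose an integer $\nu$ with
$\kappa:=r^{\nu/2}\le1/20$. Put $\gamma=2\rho^2/(1-\rho^2)$. The function
$\chi(s)=s^\gamma\om(s)^{\gamma+1}$ has its only maximum on $[0,1]$ at
$s=\rho$, and $1=\chi(1)<\chi(\rho)<\om(\rho)$. For a large integer $A$
define $\ell$ and $\theta>0$ by
\[
\ell=\lfloor A/\gamma\rfloor-\nu,\qquad
\kappa\,\theta^\ell\chi(\rho)^{A/\gamma}=3.
\]
As $A\to\infty$, we have $\theta\to1/\chi(\rho)>(1+\rho^2)/2$. Fix $A$ so
that
\begin{equation}\label{par}
\ell\ge1,\quad\max\{\rho,1/2\}<\theta<1,\quad
(r\om(r))^{2A}4^\nu r^{-9\nu}\le1/2.
\end{equation}
Put
\[
b_l(s)=\kappa\,\om^\nu(s\om)^A\big(\om\max\{\theta,s\}\big)^l.
\]
By \eqref{par}, $b_0\le1$ on $[0,r]$. For $s\ge\theta$ we have $b_l\le b_0$.
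For $s\le\theta$ we have
\[
b_\ell(s)=3\big(\chi(s)/\chi(\rho)\big)^{A/\gamma}
\om^{\lfloor A/\gamma\rfloor-A/\gamma}.
\]
Since $b_l$ is monotone in $l$, we obtain
\begin{equation}\label{b}
b_l(s)\le3\quad(0\le l\le\ell,\ 0\le s\le r),\qquad b_\ell(\rho)\ge3/2.
\end{equation}

Step 2. Fix $\Xi$ and a basis vector $e_\alpha$ of $\BC^m$. Let
$\sigma=[e_\alpha,e_\alpha]$, and choose a basis vector $e_\beta$ of the
opposite sign. For a large integer $a$ put $\eta=\theta^{a/2}$ and
$c=(1+\eta^2)^{1/2}$. Let $R$ act as
$\left[\begin{smallmatrix}c&\eta\\\eta&c\end{smallmatrix}\right]$ in the
plane of $e_\alpha,e_\beta$, and as the identity on the other basis
vectors. A \emph{period} consists of $a$ letters $\sigma I_m$ followed by
$a$ letters $-\sigma R^2$.

Put $\zeta=z^a$. The matrix $T=U_{2a}$ of a period multiplies the other
basis vectors by $\zeta$, and in the plane it equals
$R^{-1}\diag\{\zeta,1\}R\diag\{1,\zeta\}$. With $\Delta=\diag\{1,\eta\}$
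we have in this plane
\[
\Delta T\Delta^{-1}=
\begin{bmatrix}c^2\zeta-\eta^2&c\zeta(\zeta-1)\\
c\eta^2(1-\zeta)&\zeta(c^2-\eta^2\zeta)\end{bmatrix}
=\theta^a\begin{bmatrix}-1&0\\c&0\end{bmatrix}+O(s^a).
\]
Since $\ell$ is fixed and $\eta^{-1}\le2^{a/2}$, we get, as $a\to\infty$,
\begin{align}
\|T^l\|&=O\big(2^{a/2}\max\{\theta,s\}^{la}\big)\qquad(0\le l\le\ell),
\label{T1}\\
e_\alpha^*T^\ell y&=(-\theta^a)^\ell\big(e_\alpha^*y+o(1)\|y\|\big).
\label{T2}
\end{align}
Here \eqref{T1} is uniform in $\BD$, and \eqref{T2} is locally uniform in
$|z|<\theta$.

Step 3. Take the word of Proposition \ref{Sep} with $d=\nu a$, append
$\ell$ periods, and double the result. Place $Aa$ pairs $I_m,-I_m$ in
front. We call the resulting closed word a \emph{block}.

Let $s\le r$ and $\|h\|=1$, and consider $E(z,Fh)$ for the block. By
\eqref{par}, each term coming from the word of Proposition \ref{Sep} is
\[
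O\big((s\om)^{2Aa}4^dr^{-9d}\big)=O(2^{-a}).
\]
Within a period, the letters and the partial products are bounded. By
\eqref{sep}, \eqref{b} and \eqref{T1}, the square root of each term in the
$(l+1)$th period is
\[
O\big((s\om)^{Aa}\om^{(\nu+l+1)a}\,2^{a/2}\max\{\theta,s\}^{la}
\kappa^{2a}\big)=O\big((2^{3/2}\kappa b_l)^a\big)=O(2^{-a}).
\]
By \eqref{mir}, the same estimates hold in the second half of the double.
There are $O(a)$ terms. So all the terms, except those of the initial
pairs, have a sum that tends to zero uniformly.

Now let $\delta>0$, $\|v\|=1$ and $|e_\alpha^*Z(z)v|\ge\delta$. For
$s\le r$ near $\rho$, relations \eqref{sep} and \eqref{T2} show that the
first term of $E(z,v)$ after the last period is at least
\[
\|R\|^{-2}\,b_\ell(s)^{2a}\big(\delta-o(1)\big)^2.
\]
By \eqref{b}, this tends to infinity uniformly for $s$ in a neighbourhood
of $\rho$ in $[0,r]$ that does not depend on $a$.

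Step 4. Let $\Xi$ run over the matrix units; if $m_1=m_2$, use only
$\Xi=I_{m_1}$. Since $F$ has full rank, there is $\delta>0$ such that
$|z|\le r$ and $\|Gv\|\ge\ve\|v\|$ imply
$|e_\alpha^*F\Xi Gv|\ge\delta\|v\|$ for some $\Xi$ and $\alpha$. Cover
$[\ve,r]$ by finitely many of the neighbourhoods from Step 3. Concatenate
one block for each neighbourhood, each $\Xi$ and each $\alpha$.

The preceding blocks multiply the sums of a given block by a factor
$(s\om)^{2n}\le1$, which is bounded away from zero on $[\ve,r]$. Choosing
the values of $a$ successively, we obtain \eqref{low} and make the
contribution of all the doubles to $E(z,Fh)$ at most $\ve\|h\|^2$. An
initial pair that starts at the index $2k$ contributes at most
$3(s\om)^{2k}\|Fh\|^2$. This proves \eqref{up}. If $m_1=m_2$, all the
letters satisfy \eqref{tr}.
\end{proof}

\begin{Tm}\label{Onto}
Every $m_1\times m_2$ matrix function $\vp$ meromorphic in $\BC_-$ is the
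unique Weyl function of some system \eqref{sys}, \eqref{C} on the semiaxis.
The system can be chosen to begin with any given word, and so that the
series $E(z,F(z)h)$ converge locally uniformly in $\BD$, while
\begin{equation}\label{lp}
E(z,v)=\infty\qquad(0<|z|<1,\ v\notin\ran F(z)).
\end{equation}
If $m_1=m_2$ and the given word satisfies \eqref{tr}, the whole system can
be chosen to satisfy \eqref{tr}.
\end{Tm}

\begin{proof}
Begin with the double of the given word. At the stage $\mu=3,4,\dots$ we
have a closed word of some length $2n_\mu$. Append to it the word of
Proposition \ref{Amp} with $r=1-1/\mu$ and $\ve=\mu^{-1-2n_\mu}$. Its sums
are multiplied by $(s\om)^{2n_\mu}$. The numbers $n_\mu$ increase strictly,
so \eqref{up} gives locally uniform convergence. If $z\ne0$ and
$G(z)v\ne0$, then by \eqref{low} every sufficiently late stage contributes
at least $\|v\|^2$ to $E(z,v)$. This proves \eqref{lp}, and uniqueness
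follows.
\end{proof}

Theorem \ref{Onto} remains true if only pointwise convergence is required
in Definition \ref{W}. It shows that, without \eqref{gr}, even a unique
Weyl function does not determine $C_0$. Finally, we show that \eqref{gr} is
sharp for each $N$. Note that the positive system $C_k\equiv I_m$ has the
Weyl function $\vp=0$.

\begin{Tm}\label{Sharp}
For all $m_1,m_2$ and every $N\ge1$ there is a system satisfying \eqref{C}
and \eqref{tr} with the following properties. Its unique Weyl function is
$\vp=0$, and $E(z,v)=\infty$ for all $z\in\BD$ and
$v\notin\ran\col[0,I_{m_2}]$. Moreover,
\[
\limsup_{n\to\infty}n^{-N}E_n(0,v)>0\quad\text{whenever }P_0v\ne0,
\]
but $C_N\ne I_m$.
\end{Tm}

\begin{proof}
It suffices to treat $m=2$ and then take the direct sum with the constant
potential $I_{m-2}$. Put
$R(t)=\left[\begin{smallmatrix}\cosh t&\sinh t\\
\sinh t&\cosh t\end{smallmatrix}\right]$ and $w=\sqrt\om$.

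Step 1. We construct a \emph{peak word}, which amplifies solutions only
near $z=0$. Let $l\ge2$ and $1\le g\le2^{l/2}$. Put $g_k=1$ for $k<l$,
$g_l=g$, and
\[
\eta_k=g_k2^{-k/2},\quad c_k=(1+\eta_k^2)^{1/2},\quad t_1=0,\quad
\sinh(t_k-t_{k-1})=\eta_k\quad(k\ge2).
\]
The $t_k$ are bounded by an absolute constant. The word consists of $l$
runs, and the $k$th run consists of $k$ letters $(-1)^{k-1}R(2t_k)$.

In the $k$th run, the terms of $E(z,y)$ are the squared norms of the
vectors $w^nR(t_k)U_ny$. At each step one coordinate of this vector is
multiplied by $w$ and the other by $wz$. Let $u_k$ and $v_k$ be their
values at the end of the run. The two coordinates exchange roles between
runs, so
\[
u_k=w^k(\eta_ku_{k-1}+c_kv_{k-1}),\qquad
v_k=(wz)^k(c_ku_{k-1}+\eta_kv_{k-1}).
\]
For $z=0$ and $y=e_1$ this gives $u_l=\sqrt2\,g$, and hence
\begin{equation}\label{pk0}
E(0,e_1)\ge g^2.
\end{equation}

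Fix $0<r_0<1$ and let $0<s\le r_0$. Below, $M$ and $c$ denote positive
constants that depend only on $r_0$. Put
\[
\gamma=(r_0\om(r_0))^{1/2}<1,\qquad
b=\max\{(1+s^2)^{-1/2},\gamma^{1/2}\}\le e^{-cs^2},
\]
and $X_k=\max\{|u_k|,(w/\gamma)^k|v_k|\}$. The recurrence yields
\[
X_k\le\big(g_k(1+s^2)^{-k/2}+M\gamma^k\big)X_{k-1}
\le g_kb^k(1+M\gamma^{k/2})X_{k-1}.
\]
Therefore $X_k\le Mg_kb^{k^2/2}\|y\|$. Since $w\ge w(r_0)>1$ and
$sw\le r_0w(r_0)<1$, the $k$th run contributes at most
$M(X_k^2+X_{k-1}^2)$, where $X_0=\|y\|$. With $n=l(l+1)/2$ we obtain
\begin{equation}\label{pk}
E(z,y)+\om^n\|U_ny\|^2\le M\big(s^{-1}+g^2e^{-cl^2s^2}\big)\|y\|^2.
\end{equation}

Step 2. Call a word \emph{reduced} if it satisfies \eqref{tr} and
$C_{k+1}\ne-C_k$ for all $k$. Peak words are reduced. Begin with
$C_0=\dots=C_{N-1}=I_2$ and $C_N=R(1)$. Then
$P_Ne_2=\tanh(1/2)P_Ne_1\ne0$. Hence, for every reduced continuation of
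length $n$,
\[
U_ne_2=z^Nf_n,\qquad0<\|f_n(0)\|\le\|U_n(0)e_1\|,
\]
where the vector polynomial $f_n$ has no zeros and $f_n^*jf_n=-1$ on $\BT$.

At the stage $\mu=3,4,\dots$, given a reduced word of length $n$, put
$r=1-1/\mu$. Append the word of Proposition \ref{Amp} for $F=f_n$ and a
small $\ve$, then many pairs $I_2,-I_2$, and then one letter $I_2$. Perturb
the new letters, except the last one, so that the whole word becomes
reduced. Let $n'$ be its length. Finite sums depend continuously on the
letters, so we can arrange the following for $s\le r$:
\begin{itemize}
\item[(1)] the new terms of $E(z,e_2)$ have sum at most
$3(1-(s\om)^2)^{-1}\om^n\|U_ne_2\|^2+2^{-\mu}$;
\item[(2)] the new terms of $E(z,e_1)$ have sum at least $1$ if
$s\ge1/\mu$;
\item[(3)] $\om^{n'}\|f_{n'}\|^2\le2^{-\mu}$.
\end{itemize}
The last letter is $I_2$, so $2^{n'/2}U_{n'}(0)e_1=\xi e_1$ with
$\xi\ne0$. For some constant $M'$ we have
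$\om^{n'}\|f_{n'}\|^2\le|\xi|^2(1+M's)$ in $\BD$.

We finish the stage by appending a peak word with $g=l^N/|\xi|$. Here
$l=l_\mu$ is so large that $1\le g\le2^{l/2}$, $l\ge M'$,
$l_\mu\ge2l_{\mu-1}$ (with $l_2=1$), and the total length $n''$ is at most
$l^2$. By \eqref{pk0},
\[
E_{n''}(0,e_1)\ge l^{2N}\ge(n'')^N.
\]
By (3) and \eqref{pk}, for $s\le r_0\le r$ both the contribution of the
peak word to $E(z,e_2)$ and the quantity $\om^{n''}\|U_{n''}e_2\|^2$ are at
most
\[
M\big(2^{-\mu}+x_\mu^{2N}(1+x_\mu)e^{-cx_\mu^2}\big),\qquad x_\mu=l_\mu s.
\]
Since $l_\mu\ge2l_{\mu-1}$, the sum of these bounds over $\mu$ is bounded
uniformly in $s$. Together with (1), this shows that $E(z,e_2)$ is locally
bounded, so $\vp=0$ is a Weyl function. By (2) and the estimate at $z=0$,
we have $E(z,e_1)=\infty$ throughout $\BD$. As $U_k(0)e_2=0$ for $k\ge1$,
all the claims follow.
\end{proof}

\end{document}
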